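\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Exam}{Example}
\newtheorem{Alg}{Algorithm}
\newtheorem{Rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\allowdisplaybreaks

\title{Removing the Stability Margin from\\ Enhanced Backpressure Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The enhanced backpressure (BP) algorithms of Cui, Yeh and Liu reduce delay by adding to each queue length a queue-dependent bias scaled by $1/z$. Their stability guarantee requires the arrival rates to keep a margin of order $1/z$ from the boundary of the stability region. In this paper, we remove the margin. When the set of resource allocation actions is finite, we show that every algorithm in the class is throughput optimal once $z$ exceeds a constant $z_0$ of the network, and obeys the classical BP delay bound up to the factor $1/(1-z_0/z)$. For infinite action sets, this can fail for every $z$. We then prove throughput optimality for arbitrary action sets under a monotonicity condition which allows large biases that are not gradients. For finite action sets, the mean backlog is again $\mathcal O(1/\epsilon)$ at distance $\epsilon$ from the boundary. Finally, we find the exact thresholds for the two distributed algorithms in the class. BPnxt is throughput optimal on all networks of in-degree at most $d$, where $d\ge2$, if and only if $z\ge\sqrt d$. For BPmin on networks with $N\ge 6$ nodes, the threshold is an explicit number between $N/6$ and $N/6+1/(6N)$.
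\end{abstract}

\begin{IEEEkeywords}
backpressure algorithms, queue-dependent bias, throughput optimal control, delay bounds, monotone operators, Lyapunov drift.
\end{IEEEkeywords}

\section{Introduction}

A controller for a multi-hop network should keep delays small, and it should remain stable at traffic loads which it does not know in advance. The {\em backpressure (BP) algorithm} \cite{TE,GNT} meets the second requirement: it stabilizes every arrival rate vector in the interior of the stability region. Its delay, however, is often large, since each link sees only the queues at its own two ends.

Cui, Yeh and Liu \cite{CYL} addressed this weakness with a class of {\em enhanced BP algorithms}, in which every queue length is increased by a weighted sum of other queue lengths, divided by a parameter $z$. Two members of the class, BPnxt and BPmin, have distributed implementations and gave large delay reductions in simulations with $z=1,2,5$. The main theorem of \cite{CYL} proves stability when the arrival rates stay at a distance of order $1/z$ from the boundary of the stability region. Thus, $z$ must be tuned to the load, and the whole region is covered only at $z=\infty$, where the bias disappears.

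Two questions arise: (1) whether the margin is really needed, and (2) if it is not, how strong the bias can be made before throughput is lost. The usual drift argument answers neither. With the quadratic Lyapunov function, the bias produces an error proportional to the backlog, which overwhelms the negative drift in heavy traffic. Nor can the bias simply be absorbed into that function, because the biased queue lengths are in general not a gradient. In this paper, we answer both questions.

\subsection{Main Contributions}

We first consider the whole class of \cite{CYL}, in which the bias need not even be continuous. For a finite set of resource allocation actions, Theorem~\ref{Thm:general} replaces the backlog bound $N\bar B/(\epsilon-2R_{\max}L/z)$ of \cite{CYL} by $N\bar B/((1-z_0/z)\epsilon)$. Here, $\epsilon$ is the distance to the boundary, $N\bar B/\epsilon$ is the classical bound for BP, and $z_0$ does not depend on the arrival rates. Hence, a single finite $z$ serves the entire stability region. An example shows that finiteness of the action set cannot be dropped.

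Next, we treat strong biases. Theorem~\ref{Thm:mono} proves throughput optimality, for any action set, when the biased queue lengths form a Lipschitz and strongly monotone map and no empty queue exerts positive backpressure. For finite action sets, it also gives a mean backlog of the optimal order $1/\epsilon$.

Finally, we show that a failure of monotonicity can be turned into instability. This yields matching necessary and sufficient conditions on $z$. The threshold is $\sqrt d$ for BPnxt (Theorem~\ref{Thm:nxt}) and essentially $N/6$ for BPmin (Theorem~\ref{Thm:min}). In particular, neither algorithm is throughput optimal in general at $z=1$.

\subsection{Related Work}

A constant bias is known to preserve throughput optimality \cite{NMR}. Among queue-dependent weights, \cite{RB} treats certain symmetric positive definite matrices, and \cite{Meyn,Leo} treat gradients of suitable potential functions. The conditions proposed in \cite{WZK} require the relative weight of a short queue to vanish, which is not the case for BPnxt or BPmin. Reference \cite{NZJ} proves throughput optimality of a class of rank-based routing policies with a piecewise quadratic Lyapunov function that groups queues of similar length. The function in our Lemma~\ref{Lem:V} is in the same spirit, and is also related to the convex sets used for the Skorokhod problem in \cite{DI}. For unbiased weights and finite action sets, \cite{STG} bounds the effect of arrival fluctuations uniformly in the arrival rates. To our knowledge, the margin condition of \cite{CYL} has remained the best guarantee for enhanced BP.

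The Lyapunov function behind Theorem~\ref{Thm:mono} is borrowed from the theory of best-response dynamics in monotone games \cite{HS}. It was recently used to prove convergence of the Frank--Wolfe method for monotone variational inequalities \cite{Hough}. Closest to our Lemma~\ref{Lem:drain} is the work of Harks \cite{Harks1,Harks2}. Adapting the dimension induction of \cite{BL}, he bounds greedy sequences which have finitely many increments and a linear, possibly nonsymmetric, positive definite score. His constant depends on the set of increments, which in our setting means on the arrival rates. We need nonsmooth nonlinear scores, and constants which stay bounded as the arrival rates approach the boundary. We obtain them by an induction over faces ordered by their distance from the arrival rate vector.

On fixed routes and with $z=1$, BPmin is the MaxWeight rule which ignores downstream queues. That rule is known to be unstable in some networks \cite{AZ,BDW}. Our instability proof uses a different mechanism, which works all the way up to the thresholds.

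\section{Network Model}\label{sec:model}

In this section, we recall the model and the algorithms of \cite{CYL}, with unit slot duration.

\subsection{Queue Dynamics and Stability Region}

The network is a directed graph with $N$ nodes and $L$ links, carrying $C$ commodities. Commodity $c$ has destination $dest(c)$ and may use the links in a set $\mathcal L^{(c)}$. We assume that $\mathcal L^{(c)}$ contains a path from every node to $dest(c)$, and no link leaving $dest(c)$. There are $m=(N-1)C$ queues, one for each pair $(n,c)$ with $n\ne dest(c)$. A vector $p\in\R^m$ has entries $p_n^{(c)}$, and we set $p^{(c)}_{dest(c)}=0$. We write $|\cdot|$ for the Euclidean norm, $\one$ for the all-ones vector, and $\preceq$ for the componentwise order.

In slot $t$, the arrival vector is $A(t)$, with $0\le A_n^{(c)}(t)\le A^{(c)}_{n,\max}$ and mean $\lambda$, and the topology state is $S(t)$, with values in a finite set $\mathcal S$. The pairs $(A(t),S(t))$ are i.i.d. Under action $I\in\mathcal I$, link $(a,b)$ has rate $R_{ab}(S(t),I)\le R_{\max}$. For each state $s$, the set of rate vectors is assumed compact. Let $\mathcal M_s$ be the set of $\mu=(\mu_{ab}^{(c)})\succeq0$ which vanish for $(a,b)\notin\mathcal L^{(c)}$ and, for some $I\in\mathcal I$, satisfy $\sum_c\mu^{(c)}_{ab}\le R_{ab}(s,I)$ on all links. The net outflow $D\mu\in\R^m$ is given by $(D\mu)_n^{(c)}=\sum_b\mu_{nb}^{(c)}-\sum_a\mu^{(c)}_{an}$, so that
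\begin{align}
p\cdot D\mu=\sum_{(a,b)}\sum_c\mu^{(c)}_{ab}\big(p^{(c)}_a-p^{(c)}_b\big).\label{eq:dual}
\end{align}

Let $U(t)\in\R^m_+$ be the queue vector, with $U(0)$ fixed. Having seen $U(t)$ and $S(t)$, the controller offers $\mu(t)\in\mathcal M_{S(t)}$. The amounts actually sent form a vector $0\preceq\nu(t)\preceq\mu(t)$ with $\sum_b\nu_{ab}^{(c)}(t)=\min\{U_a^{(c)}(t),\sum_b\mu^{(c)}_{ab}(t)\}$, and
\begin{align}
U(t+1)=U(t)-D\nu(t)+A(t).\label{eq:dyn}
\end{align}

Let $\Gamma_s$ be the convex hull of $D\mathcal M_s$, and put
\[
\Gamma\triangleq\sum_s\Pr[S(t)=s]\,\Gamma_s,\qquad h(p)\triangleq\max_{v\in\Gamma}p\cdot v.
\]
The stability region is $\Lambda=\Gamma\cap\R_+^m$ \cite[Corollary 3.9]{GNT}. If $\mathcal I$ is finite, these sets are polytopes. For $\lambda\in\Lambda$, define
\begin{align*}
\epsilon(\lambda)&\triangleq\max\{\epsilon:\lambda+\epsilon\one\in\Lambda\},\\
\bar U&\triangleq\limsup_{t\to\infty}\frac1t\sum_{\tau=0}^{t-1}\E\|U(\tau)\|_1 .
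\end{align*}

\begin{Def}[Throughput Optimality]
An algorithm is throughput optimal on a network if $\bar U<\infty$ whenever $\epsilon(\lambda)>0$. This includes all $\lambda\in\text{int}(\Lambda)$.
\end{Def}

\subsection{Enhanced BP Algorithms}

\begin{Alg}[Enhanced BP \cite{CYL}]\label{Alg}
Given a bias $f:\R_+^m\to\R^m$, let $P(u)\triangleq u+f(u)$. In slot $t$, choose $\mu(t)\in\mathcal M_{S(t)}$ to maximize $P(U(t))\cdot D\mu$, with $\mu_{ab}^{(c)}(t)=0$ whenever the backpressure $P_a^{(c)}(U(t))-P_b^{(c)}(U(t))$ is not positive. Ties are broken arbitrarily.
\end{Alg}

The biases in \cite{CYL} have the form $f_n^{(c)}(u)=\sum_k\eta^{(c)}_{nk}(u)u_k^{(c)}/z_k^{(c)}$, with arbitrary weights $\eta^{(c)}_{nk}(u)\in[0,1]$. With $z=\min_{k,c}z_k^{(c)}$, they satisfy\footnote{A nonzero bias at $dest(c)$ can be subtracted from all biases of commodity $c$. This changes no backpressure and preserves \eqref{eq:class}.}
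\begin{align}
\big|f_n^{(c)}(u)\big|\le\frac1z\sum_ku_k^{(c)}.\label{eq:class}
\end{align}
Let $\mu^{out}_{n,\max}$ and $\mu^{in}_{n,\max}$ be the largest total rates out of and into node $n$, let $A_{n,\max}=\sum_cA^{(c)}_{n,\max}$, and let
\[
N\bar B\triangleq\frac12\sum_n\Big((\mu^{out}_{n,\max})^2+(A_{n,\max}+\mu^{in}_{n,\max})^2\Big).
\]
In this notation, Theorem 1 of \cite{CYL} gives
\begin{align}
\bar U\le\frac{N\bar B}{\epsilon(\lambda)-2R_{\max}L/z}\quad\text{if }\ \epsilon(\lambda)>\frac{2R_{\max}L}{z}.\label{eq:old}
\end{align}

\section{Enhanced BP Algorithms with\\ General Bias Functions}\label{sec:general}

In this section, we assume only \eqref{eq:class}, and remove the margin in \eqref{eq:old} for finite action sets.

\subsection{Lyapunov Function}

With finitely many actions, a small bias can alter a decision only when the queue vector is close to one of finitely many hyperplanes on which two decisions tie. We therefore flatten the quadratic Lyapunov function across these hyperplanes.

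Let $\mathcal W$ be a nonempty finite set of unit vectors in $\R^m$. A {\em flat} is an intersection of hyperplanes $w^\perp$ with $w\in\mathcal W$, or $\R^m$ itself. Let $\Pi_E$ be the orthogonal projection onto a flat $E$. Let $\theta\in(0,1]$ be the least nonzero value of $|\Pi_Ew|$ over all flats $E$ and all $w\in\mathcal W$.

\begin{Lem}[Flattened Quadratic Function]\label{Lem:V}
For $0<\gamma\le1$, let $\kappa=\frac\gamma3(\theta/4)^m$. There is a function $V:\R^m\to\R_+$ with 1-Lipschitz gradient such that, for all $u\in\R^m$ and $w\in\mathcal W$, we have $|\nabla V(u)-u|\le\gamma|u|$ and
\begin{align}
w\cdot\nabla V(u)>0\ \Rightarrow\ w\cdot u\ge w\cdot\nabla V(u)+\kappa|u|.\label{eq:flat}
\end{align}
\end{Lem}
\begin{IEEEproof} See Appendix A. \end{IEEEproof}

\subsection{Performance Analysis}

For finite $\mathcal I$, let $\mathcal W$ consist of the coordinate vectors $\pm e_i$ and the vectors $(v-v')/|v-v'|$, where $v\neq v'$ are vertices of the same polytope $\Gamma_s$. Define
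\[
z_0\triangleq3N\sqrt m\,(4/\theta)^m .
\]
This constant depends neither on the arrivals nor on the probabilities of the topology states.

\begin{Thm}[Throughput Optimality for General Biases]\label{Thm:general}
Let $\mathcal I$ be finite, and let $f$ satisfy \eqref{eq:class} with $z>z_0$. Then, whenever $\epsilon(\lambda)>0$, Algorithm~\ref{Alg} satisfies
\begin{align}
\bar U\le\frac{N\bar B}{(1-z_0/z)\,\epsilon(\lambda)}.\label{eq:new}
\end{align}
\end{Thm}
\begin{IEEEproof} See Appendix B. \end{IEEEproof}

\begin{Rem}
In \eqref{eq:old}, the bias costs a fixed amount of capacity. In \eqref{eq:new}, it costs none, and only multiplies the backlog bound by a constant. However, $z_0$ is exponential in $m$, so \eqref{eq:old} remains useful at light loads. Much smaller values of $z$ are treated in Sections~\ref{sec:mono} and \ref{sec:two}.
\end{Rem}

\begin{Exam}[Role of the Action Set]\label{Ex}
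Let nodes 1 and 2 each have one link to a common destination, and let $f_1(u)=u_2/z$, $f_2(u)=0$. Suppose that the rate pairs are $(\sin I,\cos I)$ for $I\in[0,\pi/2]$, so that $\Lambda$ is a quarter disc. For $u\ne0$, the chosen pair is $P(u)/|P(u)|$, whose second entry is at most $z/\sqrt{1+z^2}<1$. Thus, on this one network, throughput is lost for every finite $z$. Suppose instead that $z\ge1$ and the only rate pairs are $(0,1)$ and $(1,1-\frac1{2z})$. Then the second pair is chosen whenever $u\ne0$, and throughput is again lost. Thus, $z_0$ must depend on the rates, and not only on the graph.
\end{Exam}

\section{Enhanced BP Algorithms with\\ Monotone Bias Functions}\label{sec:mono}

In this section, we give a condition on the bias which does not involve the rates, and which suffices for every action set.

\subsection{Monotone Bias Functions}

\begin{Def}[Monotone Bias]\label{Def:mono}
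A bias $f\succeq0$ with $f(0)=0$ is monotone if $P(u)=u+f(u)$ has the following properties.

(M1) There are $0<\alpha\le1\le\ell$ such that, for all $u,u'$,
\begin{gather*}
|P(u)-P(u')|\le\ell|u-u'|,\\
(P(u)-P(u'))\cdot(u-u')\ge\alpha|u-u'|^2 .
\end{gather*}

(M2) If $u_a^{(c)}=0$ and $(a,b)\in\mathcal L^{(c)}$, then $P_a^{(c)}(u)\le P_b^{(c)}(u)$.
\end{Def}

For $z>1/2$, the bias in Example~\ref{Ex} satisfies (M1), so (M2) cannot be omitted. Section~\ref{sec:two} shows the same for (M1).

We first study a deterministic system. Let $X\subset\R^m$ be compact and convex, and let $F(p)$ be the set of maximizers of $p\cdot v$ over $v\in X$. Given $\lambda$, a map $P:\R^m\to\R^m$ and $\delta>0$, a Lipschitz curve $x$ is a {\em $\delta$-path} if, for almost every $t$,
\[
\lambda-\dot x(t)\in F(p)\ \text{ for some $p$ with }|p-P(x(t))|\le\delta .
\]

\begin{Lem}[Draining of Perturbed Paths]\label{Lem:drain}
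Suppose that $P$ satisfies (M1) on $\R^m$, that $P(0)=0$, and that $X$ contains the ball of radius $\epsilon>0$ around $\lambda$.

(a) There are $K_0>0$ and $\delta_0\in(0,\frac14]$ such that, for all $r>0$ and $T\in[K_0r/\epsilon,3K_0r/\epsilon]$, every $\delta_0r$-path on $[0,T]$ with $|x(0)|\le r$ has $|x(T)|\le r/4$.

(b) If $X$ is a polytope, $K_0$ and $\delta_0$ can be chosen to depend only on $X$, $\alpha$ and $\ell$.
\end{Lem}
\begin{IEEEproof} See Appendix C. \end{IEEEproof}

\subsection{Performance Analysis}

\begin{Thm}[Throughput Optimality for Monotone Biases]\label{Thm:mono}
Algorithm~\ref{Alg} with a monotone bias is throughput optimal. If $\mathcal I$ is finite, there is a constant $K^*$, independent of $\lambda$, such that
\begin{align}
\limsup_{t\to\infty}\E\|U(t)\|_1\le\frac{K^*}{\epsilon(\lambda)}\quad\text{whenever }\epsilon(\lambda)>0.\label{eq:mono}
\end{align}
Both statements remain true when a constant vector is added to the bias.
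\end{Thm}
\begin{IEEEproof} See Appendix D. \end{IEEEproof}

\begin{Rem}
The constant $K^*$ depends on the network, the bounds $A^{(c)}_{n,\max}$, $\alpha$, $\ell$ and the added vector. The order $1/\epsilon$ cannot be improved, even for a single queue with random arrivals. The last statement covers the shortest path biased algorithms BPnxtbias and BPminbias of \cite{CYL}.
\end{Rem}

\section{Two Bias Functions}\label{sec:two}

In this section, we determine how small $z$ can be for BPnxt and BPmin. Table~\ref{Tab} compares the results with those of \cite{CYL}. Here and below, $d$ is an upper bound on the in-degrees.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Bias & Margin $\epsilon$ \cite{CYL} & No margin\\
\hline
General & $z\ge2R_{\max}L/\epsilon$ & $z>z_0$ (finite $\mathcal I$)\\
\hline
BPnxt & $z\ge2R_{\max}d/\epsilon$ & $z\ge\sqrt d$ (sharp)\\
\hline
BPmin & $z\ge2R_{\max}d/\epsilon$ & $z>z_N\approx N/6$ (sharp)\\
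\hline
\end{tabular}
\caption{Sufficient conditions for stability.}\label{Tab}
\end{center}
\end{table}

Both biases act on each commodity separately, in the form
\begin{align}
f^{(c)}(u)=\frac1z\min_GGu^{(c)}.\label{eq:pl}
\end{align}
Here, $G$ ranges over a finite set of 0--1 matrices, and for each $u\succeq0$ one matrix attains the minimum in all coordinates. Any segment in $\R_+^m$ splits into finitely many pieces, on each of which the minimizing matrices are fixed. Adding the increments of $P$ over these pieces shows that (M1) holds if
\begin{align}
x\cdot Gx>-z|x|^2\quad\text{for all $G$ and all }x\ne0.\label{eq:crit}
\end{align}

\subsection{Instability without Monotonicity}

In a {\em tree network}, the sets $\mathcal L^{(c)}$ partition the links, and each node $n\ne dest(c)$ has exactly one outgoing link in $\mathcal L^{(c)}$. Then \eqref{eq:pl} is linear and $D$ is invertible. The entry of $D^{-1}x$ on the link of $\mathcal L^{(c)}$ leaving $n$ is the sum of $x_k^{(c)}$ over $k=n$ and all nodes $k$ upstream of $n$. At a leaf $n$, it equals $x_n^{(c)}$.

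\begin{Lem}[Instability]\label{Lem:unstable}
On a tree network, let $P(u)=Ju$ for a matrix $J$. Suppose that $x\cdot Jx<0$ for some $x$ such that $D^{-1}x$ has a positive and a negative entry. Then there are link rates with $|\mathcal S|=1$ and $|\mathcal I|=2$, and a vector $\lambda\in\text{int}(\Lambda)$, for which Algorithm~\ref{Alg} satisfies
\[
\liminf_{t\to\infty}\frac1t\E\|U(t)\|_1>0 .
\]
This holds for every initial state, every tie-breaking rule, and every arrival distribution with mean $\lambda$.
\end{Lem}
\begin{IEEEproof} See Appendix E. \end{IEEEproof}

In the construction, using either action makes that same action more attractive. The controller therefore keeps using it until some capacity is wasted.

\subsection{Next-hop Bias (BPnxt)}

BPnxt uses $f_n^{(c)}(u)=\frac1z\min\{u_k^{(c)}:(n,k)\in\mathcal L^{(c)}\}$.

\begin{Thm}[Threshold for BPnxt]\label{Thm:nxt}
Let $d\ge2$ be an integer. BPnxt is throughput optimal on every network with in-degrees at most $d$ if and only if $z\ge\sqrt d$. In that case, \eqref{eq:mono} holds whenever $\mathcal I$ is finite.
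\end{Thm}
\begin{IEEEproof} See Appendix F. \end{IEEEproof}

For example, the 64-node network simulated in \cite{CYL} has $d=5$ and $R_{\max}=1$. There, the condition of \cite{CYL} is $z\ge10/\epsilon$, whereas $z\ge\sqrt5$ suffices at all loads.

\subsection{Downstream Sum Bias (BPmin)}

BPmin uses $f_n^{(c)}(u)=T_n^{(c)}(u)/z$, where $T_n^{(c)}(u)$ is the least sum of commodity $c$ queue lengths along a path in $\mathcal L^{(c)}$ from $n$ to $dest(c)$, not counting $n$. Define
\[
z_N\triangleq\max_{1\le j\le N-2}\frac{\sqrt{(j-1)^2+4j(N-1-j)}-(j-1)}4,
\]
where $j$ is an integer.

\begin{Thm}[Threshold for BPmin]\label{Thm:min}
Let $N\ge6$. If $z>z_N$, then BPmin is throughput optimal on every network with $N$ nodes, and \eqref{eq:mono} holds whenever $\mathcal I$ is finite. If $z<z_N$, there is a network with $N$ nodes on which BPmin is not throughput optimal. Moreover,
\[
\frac N6\le z_N\le\frac N6+\frac1{6N}.
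\]
\end{Thm}
\begin{IEEEproof} See Appendix G. \end{IEEEproof}

\begin{Rem}
Looking one hop ahead is safe at a strength determined by the in-degree alone. Looking all the way to the destination is safe on all networks only if the bias is damped in proportion to the number of nodes. Both thresholds are worst-case values. On a particular graph, it suffices that $z\ge1$ and that \eqref{eq:crit} holds.
\end{Rem}

\section{Conclusion}

We have shown that enhanced BP algorithms need no stability margin when the action set is finite and the bias is small, or when the bias is monotone. For finite action sets, the backlog keeps its classical order in both cases. We have also found the exact worst-case thresholds for BPnxt and BPmin. Some questions remain. We have not decided the single value $z=z_N$ for BPmin, nor whether \eqref{eq:mono} extends to infinite action sets. Our unstable examples couple the rates of different links, so the thresholds may be lower for wireline networks.

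\section*{Appendix A: Proof of Lemma~\ref{Lem:V}}

Let $\beta_0=0$ and $\beta_k=\frac12(\theta/4)^{m-k}$ for $1\le k\le m$. Write $y_E=\Pi_Ey$, and define the convex function
\[
V_0(y)\triangleq\max_E\tfrac12\big(1+\beta^2_{\operatorname{codim}E}\big)|y_E|^2 ,
\]
where $E$ ranges over the flats. Let $E$, of codimension $k$, attain the maximum at $y$. Comparison with the flat $\R^m$ gives
\begin{align}
|y-y_E|\le\beta_k|y_E|,\qquad |y|^2\le\tfrac54|y_E|^2.\label{eq:A1}
\end{align}
Suppose that $w\in\mathcal W$ and $w\cdot y_E>0$. Then $E'=E\cap w^\perp$ has codimension $k+1$, and $|y_{E'}|^2=|y_E|^2-(w\cdot y_E)^2/|\Pi_Ew|^2$. Since $\beta_k\le\theta\beta_{k+1}/4$ and $\beta_{k+1}\le\frac12$, comparison with $E'$ gives
\[
(w\cdot y_E)^2\ge\theta^2\frac{\beta_{k+1}^2-\beta_k^2}{1+\beta_{k+1}^2}|y_E|^2\ge\tfrac34\theta^2\beta_{k+1}^2|y_E|^2 .
\]
Together with \eqref{eq:A1}, this yields
\[
w\cdot y\ge\big(\tfrac{\sqrt3}2-\tfrac14\big)\theta\beta_{k+1}|y_E|\ge\tfrac12\theta\beta_1|y|=(\theta/4)^m|y|.
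\]
Every subgradient $\xi$ of $V_0$ at $y$ is a convex combination of the vectors $(1+\beta^2_{\operatorname{codim}E})y_E$ over the maximizing flats. Therefore $y\cdot\xi\ge|y|^2$, $|\xi|\le\frac54|y|$, and
\begin{align}
w\cdot\xi>0\ \Rightarrow\ w\cdot y\ge(\theta/4)^m|y|.\label{eq:A2}
\end{align}

Now let $V$ be the Moreau envelope
\[
V(u)\triangleq\min_y\big\{V_0(y)/\gamma+\tfrac12|u-y|^2\big\}.
\]
Its gradient is 1-Lipschitz, and $\nabla V(u)=u-y=\xi/\gamma$, where $y$ is the minimizer and $\xi$ is a subgradient of $V_0$ at $y$. From $y\cdot u\ge|y|^2/\gamma$, we get $|\nabla V(u)-u|=|y|\le\gamma|u|$. Also, $|u|\le|y|+|\xi|/\gamma\le3|y|/\gamma$. Hence \eqref{eq:A2} implies \eqref{eq:flat}.

\section*{Appendix B: Proof of Theorem~\ref{Thm:general}}

Apply Lemma~\ref{Lem:V} with $\gamma=z_0/(z\sqrt m)$, so that $\kappa=N/z$. By \eqref{eq:class} and the Cauchy--Schwarz inequality, $|f(u)|\le(N-1)|u|/z\le\kappa|u|$. Fix a slot, and write $u=U(t)$, $s=S(t)$ and $\xi=\nabla V(u)$. Taking $w=\pm e_i$ in \eqref{eq:flat} gives $0\preceq\xi\preceq u$. In addition, \eqref{eq:flat} shows that $w\cdot\xi>0$ implies $w\cdot P(u)>0$ for all $w\in\mathcal W$.

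The point $D\mu(t)$ is a convex combination of vertices $v$ of $\Gamma_s$ which maximize $P(u)\cdot v$. If another vertex $v'$ had $\xi\cdot(v'-v)>0$, we would have $P(u)\cdot(v'-v)>0$, which is impossible. Thus,
\begin{align}
\xi\cdot D\mu(t)=\max_{v\in\Gamma_s}\xi\cdot v.\label{eq:B1}
\end{align}

Let $\mu_i^{out}$ and $\mu_i^{in}$ be the total rates offered out of and into queue $i$. By \eqref{eq:dual}, \eqref{eq:dyn} and $0\preceq\xi\preceq u$,
\begin{align*}
\xi\cdot D(\mu(t)-\nu(t))&\le\sum_iu_i(\mu_i^{out}-u_i)^+,\\
(U_i(t+1)-u_i)^2&\le\min\{u_i,\mu_i^{out}\}^2+(A_i(t)+\mu_i^{in})^2 .
\end{align*}
For $a,b\ge0$, we have $a(b-a)^++\frac12\min\{a,b\}^2\le\frac12b^2$. Since $\nabla V$ is 1-Lipschitz, it follows that
\[
V(U(t+1))-V(u)\le\xi\cdot\big(A(t)-D\mu(t)\big)+N\bar B .
\]
By \eqref{eq:B1}, the conditional expectation of the first term on the right is $\xi\cdot\lambda-h(\xi)\le-\epsilon(\lambda)\,\one\cdot\xi$. Finally,
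\[
\one\cdot\xi\ge\|u\|_1-\sqrt m\,\gamma|u|\ge(1-z_0/z)\|u\|_1 .
\]
Taking expectations, summing over slots and using $V\ge0$, we obtain \eqref{eq:new}.

\section*{Appendix C: Proof of Lemma~\ref{Lem:drain}}

Let $g(p)\triangleq\max_{v\in X}(v-\lambda)\cdot p$, and let $R$ be the diameter of $X$. Then $g$ is $R$-Lipschitz, $g(p)\ge\epsilon|p|$, and $\alpha|y|\le|P(y)|\le\ell|y|$.

\subsection*{Proof of Part (a)}

Take $K_0=R\ell/(\alpha\epsilon)$, and suppose that the claim fails for $\delta_0=1/k$, for all $k\ge4$. Replacing $x(t)$ by $x(rt)/r$ and $P(y)$ by $P(ry)/r$, we obtain maps $P_k$ satisfying (M1) with the same constants, and $(1/k)$-paths $x_k$ for $P_k$. They satisfy $|x_k(0)|\le1$ and $|x_k(T_k)|>\frac14$, with $T_k\in[K_0/\epsilon,3K_0/\epsilon]$. By the Arzel\`a--Ascoli theorem, along a subsequence, $T_k\to T$, $P_k\to P_\infty$ locally uniformly, $x_k\to x$ uniformly, and $\dot x_k\to\dot x$ weakly. (Each $x_k$ is extended as a constant beyond $T_k$.) The map $P_\infty$ satisfies (M1), $|x(T)|\ge\frac14$, and $\lambda-\dot x\in X$ a.e. on $[0,T]$. Passing to the weak limit in
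\[
0\le g(P_k(x_k))+\dot x_k\cdot P_k(x_k)\le2R/k,
\]
we find that $p(t)\triangleq P_\infty(x(t))$ satisfies $g(p)=-\dot x\cdot p$ a.e.

Thus, for almost every $t$, the nonnegative function $\tau\mapsto g(p(\tau))+\dot x(t)\cdot p(\tau)$ is differentiable and vanishes at $\tau=t$. Its derivative there is zero, so by (M1),
\[
\frac d{dt}g(p(t))=-\dot x\cdot\dot p\le-\alpha|\dot x|^2 .
\]
While $p\ne0$, the inequality $\epsilon|p|\le-\dot x\cdot p$ gives $|\dot x|\ge\epsilon$. Since $g(p(0))\le R\ell\le\alpha\epsilon^2T$, we get $p(T)=0$. Hence $x(T)=0$, a contradiction.

\subsection*{An Estimate for Polytopes}

Let $X$ be a polytope. All faces below are nonempty, and $X$ itself counts as a face. For a face $F$, let $N_F\triangleq\{p:F\subseteq F(p)\}$. This is a polyhedral cone, and $N_F\cap N_{F'}=N_{F\vee F'}$, where $F\vee F'$ is the smallest face containing $F$ and $F'$. By Hoffman's error bound for linear inequalities \cite{Hoffman}, there is $H\ge1$, depending only on $X$, such that for all $p$, $F$ and $F'$,
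\begin{multline}
\dist(p,N_{F\vee F'})\\ \le H\max\{\dist(p,N_F),\dist(p,N_{F'})\}.\label{eq:hoff}
\end{multline}
For a path $x$ and a number $\sigma\ge0$, write
\begin{align*}
\phi_r(t)&\triangleq\min\{g(p):|p-P(x(t))|\le r\},\\
Y(s,t)&\triangleq|x(t)-x(s)|+\sigma(t-s).
\end{align*}
Note that $\phi_r$ is nonincreasing in $r$, and that $Y$ is subadditive over adjacent intervals.

\begin{Lem}[Descent]\label{Lem:descent}
For each $k\ge0$, there are $M,K\ge1$ and $0<b\le\alpha/2$, depending only on $k$, $X$, $\alpha$ and $\ell$, with the following property. Let $\mathcal F$ be a set of $k$ faces which is closed under taking subfaces, and let $0\le\sigma\le\dist(\lambda,F)$ for all $F\in\mathcal F$. Let $x$ be a $\delta$-path on $[s,t]$ such that $P(x)$ stays at distance at least $M\delta$ from $N_F$ for every face $F\notin\mathcal F$. Then, for all $r\ge\delta$,
\begin{align}
\phi_{Kr}(t)\le\phi_r(s)-b\sigma\big(Y(s,t)-Kr\big)^+.\label{eq:descent}
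\end{align}
\end{Lem}

\begin{IEEEproof}
For $k=0$ there is no such path, because the cones $N_F$ cover $\R^m$. Let $M,K,b$ be valid for $k$. Put
\[
K_1=6\ell/\alpha,\quad K_2=K_1+4K^2,\quad Q=2K_2/b .
\]
We show that $K'=(\ell Q+1)M$, $M'=2HK'$ and $b'=b/2$ are valid for $k+1$.

Among the faces in $\mathcal F$ closest to $\lambda$, choose $F$ maximal under inclusion. It is then maximal in $\mathcal F$. The right side of \eqref{eq:descent} is nonincreasing in $\sigma$, so we may assume $\sigma=\dist(\lambda,F)$. Let $\rho=M\delta$. Call $\tau\in[s,t]$ a {\em visit} if $\dist(P(x(\tau)),N_F)\le\rho$. The visits form a closed set. If there are none, the induction hypothesis for $\mathcal F\setminus\{F\}$ gives the claim. In general, it gives
\begin{align}
\phi_{Kr}(\tau')\le\phi_r(\tau)-b\sigma Y(\tau,\tau')+\sigma Kr\label{eq:IH}
\end{align}
for all $r\ge\delta$, whenever $\tau\le\tau'$ and $(\tau,\tau')$ contains no visit. (For $\tau=\tau'$ this is trivial.)

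{\em Step 1: Changing the radius at a visit.} At a visit $\tau$, let $q(\tau)$ be the point of $N_F$ nearest to $P(x(\tau))$, and let $\mathcal E(\tau)=g(q(\tau))$. For each $w\in F-\lambda$, we have $g(p)\ge w\cdot p$, with equality on $N_F$. Choose $w_0\in F-\lambda$ with $|w_0|=\sigma$. Using $w=w_0$, we obtain
\begin{align}
\mathcal E(\tau)-2\sigma r\le\phi_r(\tau)\le\mathcal E(\tau)\quad\text{for all }r\ge\rho.\label{eq:reset}
\end{align}

{\em Step 2: Nearby visits.} Let $\tau\le\tau'$ be visits with $|x-x(\tau)|\le Q\rho$ on $[\tau,\tau']$. We claim that
\begin{align}
\mathcal E(\tau')\le\mathcal E(\tau)-b\sigma Y(\tau,\tau')+K_1\sigma\rho.\label{eq:near}
\end{align}
Assume $\tau<\tau'$. At almost every time in $[\tau,\tau']$, the point $\lambda-\dot x$ lies in a face $F'=F(p)$ with $|p-P(x(\tau))|\le\ell Q\rho+\delta\le K'\delta$. By \eqref{eq:hoff}, $\dist(P(x(\tau)),N_{F\vee F'})<M'\delta$. Hence $F\vee F'\in\mathcal F$, and $F'\subseteq F$ by maximality. Averaging, we get
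\[
w\triangleq\frac{x(\tau)-x(\tau')}{\tau'-\tau}\in F-\lambda .
\]
In particular $|w|\ge\sigma$, so $Y(\tau,\tau')\le2\Delta$, where $\Delta=|x(\tau')-x(\tau)|$. If $\alpha\Delta\ge2\rho$, then (M1) gives
\begin{align*}
\mathcal E(\tau')-\mathcal E(\tau)&=w\cdot(q(\tau')-q(\tau))\\
&\le-|w|(\alpha\Delta-2\rho)\le-\sigma(\alpha\Delta-2\rho).
\end{align*}
If $\alpha\Delta<2\rho$, we use $w_0$ in place of $w$, and bound the same difference by $\sigma(\ell\Delta+2\rho)$. In both cases it is at most $-\sigma\alpha\Delta+K_1\sigma\rho$, which proves \eqref{eq:near}.

{\em Step 3: From the first visit to the last.} Let $t_0$ and $t^*$ be the first and last visits. Given a visit $t_i$, stop if $|x-x(t_i)|\le Q\rho$ on $[t_i,t^*]$. Otherwise, let $\tau'$ be the first time after $t_i$ with $|x(\tau')-x(t_i)|=Q\rho$. Let $\tau$ be the last visit in $[t_i,\tau']$, and let $t_{i+1}$ be the first visit in $[\tau',t^*]$. By \eqref{eq:IH}, \eqref{eq:reset} and \eqref{eq:near},
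\begin{align*}
\mathcal E(\tau)&\le\mathcal E(t_i)-b\sigma Y(t_i,\tau)+K_1\sigma\rho,\\
\phi_{K\rho}(\tau')&\le\mathcal E(\tau)-b\sigma Y(\tau,\tau')+K\sigma\rho,\\
\phi_{K^2\rho}(t_{i+1})&\le\phi_{K\rho}(\tau')-b\sigma Y(\tau',t_{i+1})+K^2\sigma\rho,\\
\mathcal E(t_{i+1})&\le\phi_{K^2\rho}(t_{i+1})+2K^2\sigma\rho .
\end{align*}
The error terms add up to at most $K_2\sigma\rho=b'\sigma Q\rho$. The three values of $Y$ add up to at least $\max\{Q\rho,Y(t_i,t_{i+1})\}$. Therefore,
\[
\mathcal E(t_{i+1})\le\mathcal E(t_i)-b'\sigma Y(t_i,t_{i+1}).
\]
Since $x$ is Lipschitz, the procedure stops. Applying \eqref{eq:near} to the remaining interval and summing, we obtain
\begin{align}
\mathcal E(t^*)\le\mathcal E(t_0)-b'\sigma Y(t_0,t^*)+K_1\sigma\rho.\label{eq:middle}
\end{align}

{\em Step 4: The two ends.} Given $r\ge\delta$, let $r'=Mr\ge\rho$. By \eqref{eq:IH} and \eqref{eq:reset},
\begin{align*}
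\mathcal E(t_0)&\le\phi_r(s)-b\sigma Y(s,t_0)+3K\sigma r',\\
\phi_{Kr'}(t)&\le\mathcal E(t^*)-b\sigma Y(t^*,t)+K\sigma r'.
\end{align*}
Adding \eqref{eq:middle} gives
\[
\phi_{Kr'}(t)\le\phi_r(s)-b'\sigma\big(Y(s,t)-Qr'\big).
\]
Since $Kr'\le Qr'\le K'r$, this proves the claim when $Y(s,t)\ge Qr'$. Otherwise, $|P(x(t))-P(x(s))|\le\ell Qr'$. Then $\phi_{K'r}(t)\le\phi_r(s)$ by the definition of $\phi$, which is the claim in this case.
\end{IEEEproof}

\subsection*{Proof of Part (b)}

Apply Lemma~\ref{Lem:descent} to the set of all proper faces, with $\sigma=\epsilon$. The only excluded cone is $N_X=\{0\}$. Suppose that $|P(x)|\ge M\delta$ on $[s,t]$, and let $\bar r\ge\max\{\delta,|P(x(s))|\}$. Then $\phi_{\bar r}(s)\le g(0)=0$ and $\phi_{K\bar r}(t)\ge0$, so \eqref{eq:descent} forces
\begin{align}
|x(t)-x(s)|+\epsilon(t-s)\le K\bar r.\label{eq:final}
\end{align}
Take $K_0=2K\ell$, $\delta_0=\alpha/(8KM)$ and $\delta=\delta_0r$. By \eqref{eq:final} with $\bar r=\ell r$, we cannot have $|P(x)|\ge M\delta$ on all of $[0,T]$. Let $s$ be the last time with $|P(x(s))|\le M\delta$. Using \eqref{eq:final} on $[s,T]$ with $\bar r=M\delta$ if $s<T$, we conclude that $|x(T)|\le M\delta/\alpha+KM\delta\le r/4$.

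\section*{Appendix D: Proof of Theorem~\ref{Thm:mono}}

By (M1), the map $u\mapsto u-\alpha\ell^{-2}P(u)$ has Lipschitz constant at most $\sqrt{1-\alpha^2/\ell^2}<1$. By Kirszbraun's theorem, it extends to $\R^m$ with the same constant. Thus, after changing $\alpha$ and $\ell$, we may assume that $P$ satisfies (M1) on $\R^m$.

Let $\bar\mu=\max_n\mu^{out}_{n,\max}$ and $\epsilon=\epsilon(\lambda)\le\bar\mu$. The set $X=\Gamma-[0,2\bar\mu]^m$ contains $\lambda+[-\epsilon,\epsilon]^m$, and $\max_{v\in X}p\cdot v=h(p)$ for $p\succeq0$. Take $K_0$ and $\delta_0$ from Lemma~\ref{Lem:drain}. The positive constants $b_0,\dots,b_4$ below depend on $\lambda$ only through $K_0$ and $\delta_0$. If $\mathcal I$ is finite, then $X$ is a polytope, and none of these constants depends on $\lambda$.

{\em Step 1: The service is nearly optimal.} Let $v(t)\in\Gamma$ be the conditional expectation of $D\nu(t)$ given the history before slot $t$. If $\nu_{ab}^{(c)}(t)<\mu^{(c)}_{ab}(t)$, then $U_a^{(c)}(t)<\bar\mu$. Comparing with the state in which this queue is empty, we see from (M1) and (M2) that $P_a^{(c)}(U(t))-P^{(c)}_b(U(t))\le2\ell\bar\mu$. By \eqref{eq:dual}, replacing $\mu(t)$ by $\nu(t)$ therefore lowers $P(U(t))\cdot D\mu(t)$ by at most $2N\ell\bar\mu^2$. A constant vector added to the bias also lowers it by a bounded amount. Hence,
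\begin{align}
P(U(t))\cdot v(t)\ge h\big(P(U(t))\big)-b_0.\label{eq:D1}
\end{align}

{\em Step 2: Comparison with a path.} Fix a window $[s,s+T]$ with integers $s\ge0$ and $T\ge1$. Let $\hat v(t)$ be the projection of $v(t)+P(U(t))/T$ onto $X$, and let
\[
p(t)=P(U(t))+T\big(v(t)-\hat v(t)\big).
\]
Then $\hat v(t)\in F(p(t))$. In particular $p(t)\cdot(\hat v(t)-v(t))\ge0$, so \eqref{eq:D1} gives $T|v(t)-\hat v(t)|^2\le b_0$.

Define $x$ by $x(s)=U(s)$ and $\dot x=\lambda-\hat v(t)$ on $[t,t+1)$. At integer times,
\[
U(t)-x(t)=Z(t)+\sum_{\tau=s}^{t-1}\big(\hat v(\tau)-v(\tau)\big),
\]
where $Z$ is a martingale with bounded increments and $Z(s)=0$. Both the last sum and $p(t)-P(U(t))$ have norm at most $\sqrt{b_0T}$. Let $Z^*$ be the maximum of $|Z|$ over the window. It follows that $x$ is a $\delta$-path and that $|U(s+T)-x(s+T)|\le\delta$, where $\delta=b_1(\sqrt T+Z^*)$.

Let $r$ satisfy $K_0r/\epsilon\le T\le3K_0r/\epsilon$. If $|U(s)|\le r$ and $\delta\le\delta_0r$, then Lemma~\ref{Lem:drain} gives $|U(s+T)|\le r/2$. Since $r\ge\epsilon T/(3K_0)$, the maximal Azuma--Hoeffding inequality, applied to each coordinate of $Z$, yields
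\begin{align}
\Pr\big[|U(s)|\le r,\ |U(s+T)|>r/2\big]\le b_2e^{-b_3\epsilon^2T}.\label{eq:D2}
\end{align}
Here, $b_2$ is taken large enough to make the bound trivial when $\epsilon^2T$ is below a suitable constant.

{\em Step 3: Chaining the windows.} Let $t\ge4K_0|U(0)|/\epsilon$ and $1\le T\le t$ be integers. Put $t_j=t-(2^j-1)T$ and $r_j=2^j\epsilon T/K_0$. Let $k$ be the largest index with $t_k\ge2^kT$. Then $t_k<3\cdot2^kT$ and $t<2^{k+2}T$, so $|U(0)|\le r_k$. Apply \eqref{eq:D2} to $[0,t_k]$ with $r=r_k$, and to $[t_{j+1},t_j]$ with $r=r_j$ for $0\le j<k$. If none of these events occurs, then $|U(t)|\le r_0/2$. Therefore,
\begin{align*}
\Pr\Big[|U(t)|>\frac{\epsilon T}{2K_0}\Big]&\le\min\Big\{1,\ b_2\sum_{j\ge0}e^{-b_3\epsilon^22^jT}\Big\}\\
&\le b_4e^{-b_3\epsilon^2T}.
\end{align*}
We sum this over $1\le T\le t$. Since $|U(t)|=\mathcal O(t)$ surely, values above $\epsilon t/(2K_0)$ contribute $o(1)$ to the mean. Thus,
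\[
\limsup_{t\to\infty}\E|U(t)|\le\frac{\epsilon}{2K_0}\Big(1+\frac{b_4}{b_3\epsilon^2}\Big)\le\frac{\bar\mu^2+b_4/b_3}{2K_0\,\epsilon}.
\]
As $\|U(t)\|_1\le\sqrt m\,|U(t)|$, all the claims follow.

\section*{Appendix E: Proof of Lemma~\ref{Lem:unstable}}

Let $y=D^{-1}x$, and scale $x$ so that $\|y\|_\infty\le\frac12$. Let the two actions have the rate vectors $R^\pm=D^{-1}\one\pm y$, whose entries are at least $\frac12$. Their average is $D^{-1}\one$, and $D^{-1}$ has nonnegative entries. Hence $[0,1]^m\subseteq\Lambda$, and $\lambda=(1-\epsilon)\one\in\text{int}(\Lambda)$ for $0<\epsilon<1$.

Since $y$ has entries of both signs, there is a vector $W\succeq\one$ with $W\cdot y=0$. Define the linear functions
\[
\psi(u)=x\cdot Ju,\qquad\omega(u)=W\cdot D^{-1}u,
\]
and let $\kappa=-\psi(x)>0$. Consider a slot with $U(t)=u$, in which action $\varsigma\in\{+1,-1\}$ is chosen. Let $\zeta=R^\varsigma-\nu(t)\succeq0$ be the unused capacity, and let $\E'$ denote expectation over the arrivals of this slot. By \eqref{eq:dyn},
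\[
\E'U(t+1)=u-\epsilon\one-\varsigma x+D\zeta .
\]
Using $\omega(x)=0$ and Jensen's inequality, we find a constant $K$, independent of $\epsilon$, such that
\begin{align*}
\E'\omega(U(t+1))&\ge\omega(u)-K\epsilon+\|\zeta\|_1,\\
\E'|\psi(U(t+1))|&\ge|\psi(u)+\varsigma\kappa|-K\epsilon-K\|\zeta\|_1 .
\end{align*}

Suppose that all backpressures are positive. The weight of $R^+$ minus that of $R^-$ is then $2P(u)\cdot Dy=2\psi(u)$. Hence $\varsigma\psi(u)\ge0$, and $|\psi(u)+\varsigma\kappa|=|\psi(u)|+\kappa$. Otherwise, some link is idle, and $\|\zeta\|_1\ge\frac12$. In both cases,
\[
|\psi(u)+\varsigma\kappa|\ge|\psi(u)|+\kappa-4\kappa\|\zeta\|_1 .
\]
Therefore, the function $\Psi=|\psi|+(K+4\kappa)\omega$ has drift at least $\kappa-K(1+K+4\kappa)\epsilon$ in every state. For small $\epsilon$, we get $\E\Psi(U(t))\ge\Psi(U(0))+\kappa t/2$. Since $\Psi(u)=\mathcal O(\|u\|_1)$, the lemma follows.

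\section*{Appendix F: Proof of Theorem~\ref{Thm:nxt}}

For BPnxt, a matrix $G$ in \eqref{eq:pl} selects one next hop for each node. A row is zero if the destination is selected. Thus, $G$ has at most one 1 in each row and at most $d$ in each column. Consequently, $|Gx|\le\sqrt d\,|x|$ and $x\cdot Gx\ge-\sqrt d\,|x|^2$. Equality with $x\ne0$ would require $Gx=-\sqrt d\,x$, which contradicts $\|Gx\|_\infty\le\|x\|_\infty$. Hence \eqref{eq:crit} holds for $z\ge\sqrt d$. If $z\ge1$, $u_a^{(c)}=0$ and $(a,b)\in\mathcal L^{(c)}$, then $P_a^{(c)}(u)\le u_b^{(c)}/z\le P_b^{(c)}(u)$, which is (M2). Thus, Theorem~\ref{Thm:mono} applies.

Now let $z<\sqrt d$. Take one commodity and a complete $d$-ary tree with levels $0,\dots,k-1$, directed toward its root at level 0. Link the root and one extra node to the destination. All in-degrees are at most $d$. Let $x$ equal $(-1/\sqrt d)^j$ on level $j$, and zero at the extra node. For $J=\mathrm{Id}+G/z$, we have
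\[
x\cdot Jx=k-(k-1)\sqrt d/z,
\]
which is negative for large $k$. It stays negative if the extra node is given a small value whose sign is opposite to that on level $k-1$. Then $D^{-1}x$ has entries of both signs, and Lemma~\ref{Lem:unstable} applies.

\section*{Appendix G: Proof of Theorem~\ref{Thm:min}}

{\em Step 1: The value of $z_N$.} The number $2z_N$ is the largest of the positive roots of the polynomials
\[
Q_j(y)=y^2+(j-1)y-j(N-1-j),\quad1\le j\le N-2 .
\]
We have $Q_j(N/3)=(j-N/3)(j+1-N/3)$, whose minimum over $j$ is $0$ or $-2/9$. Also, $Q_j'\ge2N/3$ on $[N/3,\infty)$. Hence $N/3\le2z_N\le N/3+1/(3N)$. In particular, $z_N\ge1$.

{\em Step 2: An eigenvalue problem.} For BPmin, a matrix $G$ in \eqref{eq:pl} comes from a spanning tree directed toward the destination, with $G_{nk}=1$ if $k$ is strictly downstream of $n$. The minimum is attained by a shortest path tree. Deleting the destination leaves a rooted forest $\mathcal T$ on $N-1$ vertices. For any rooted forest, write $M_{\mathcal T}=G+G^{\mathsf T}+2z\,\mathrm{Id}$. Condition \eqref{eq:crit} says that these matrices are positive definite.

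A {\em broom} consists of $i\ge1$ leaves which all feed the start of a directed path of $j\ge1$ vertices. For a broom, $G+G^{\mathsf T}$ is the adjacency matrix of a $j$-clique joined to $i$ independent vertices. Its eigenvalues other than $0$ and $-1$ are roots of $y^2-(j-1)y-ij$. The negative root is an eigenvalue, is at most $-1$, and decreases with $i$. Thus, the least eigenvalue over all brooms with at most $N-1$ vertices is $-2z_N$, and it is attained with exactly $N-1$ vertices.

{\em Step 3: Brooms are extremal.}\footnote{For the smaller class of threshold graphs, the least eigenvalue is minimized in \cite{JTT}.} Let $z>z_N$. We show that $M_{\mathcal T}$ is positive definite for every rooted forest with at most $N-1$ vertices. When it is, put $\gamma(\mathcal T)=\one\cdot M_{\mathcal T}^{-1}\one$. This quantity is nonnegative and additive over components, and is zero for the empty forest.

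Every nonempty forest $\mathcal T$ arises from a smaller forest $\mathcal T'$ by adding a new root downstream of a union $\mathcal T''$ of components of $\mathcal T'$, possibly empty. Suppose that $M_{\mathcal T'}$ is positive definite. By the Schur complement formula, $M_{\mathcal T}$ is positive definite if and only if $\gamma(\mathcal T'')<2z$, and in that case
\begin{align}
\gamma(\mathcal T)=\gamma(\mathcal T')+\chi\big(\gamma(\mathcal T'')\big),\quad\chi(y)\triangleq\frac{(1-y)^2}{2z-y}.\label{eq:schur}
\end{align}
The identity $y+\chi(y)=(2z-1)^2/(2z-y)+2-2z$ shows that, on $[0,2z)$, the function $\chi$ is convex and
\[
\Phi(y)\triangleq y+\max\{\chi(0),\chi(y)\}
\]
is increasing. The maximum equals $\chi(0)$ for $y\le2-1/(2z)$, and $\chi(y)$ for larger $y$.

Let $\mathcal B_0$ be empty. Obtain $\mathcal B_{k+1}$ from $\mathcal B_k$ by adding an isolated vertex if $\gamma(\mathcal B_k)\le2-1/(2z)$, and a common root otherwise. By \eqref{eq:schur}, $\gamma$ does not decrease along this sequence, so each $\mathcal B_k$ is edgeless or a broom. By Step 2, $M_{\mathcal B_k}$ is positive definite for $k\le N-1$. For $k<N-1$, adding a common root to $\mathcal B_k$ gives a broom or a single vertex, so $\gamma(\mathcal B_k)<2z$. Moreover, $\gamma(\mathcal B_{k+1})=\Phi(\gamma(\mathcal B_k))$.

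We now prove by induction that every forest on $k\le N-1$ vertices has a positive definite matrix and satisfies $\gamma\le\gamma(\mathcal B_k)$. If $\mathcal T$ has $k+1\le N-1$ vertices, then
\[
0\le\gamma(\mathcal T'')\le\gamma(\mathcal T')\le\gamma(\mathcal B_k)<2z .
\]
Hence $M_{\mathcal T}$ is positive definite. By \eqref{eq:schur} and the convexity of $\chi$, we have $\gamma(\mathcal T)\le\Phi(\gamma(\mathcal T'))\le\gamma(\mathcal B_{k+1})$, as required.

{\em Step 4: Conclusion.} For $z>z_N$, Step 3 gives (M1). If $z\ge1$, $u_a^{(c)}=0$ and $(a,b)\in\mathcal L^{(c)}$, then
\[
P_a^{(c)}(u)\le\big(u_b^{(c)}+T_b^{(c)}(u)\big)/z\le P_b^{(c)}(u),
\]
which is (M2). Thus, Theorem~\ref{Thm:mono} applies.

For $z<z_N$, route commodity 1 along an extremal broom on $N-1$ nodes, whose root is linked to $dest(1)$. By Step 2, some $x^{(1)}$ has $x^{(1)}\cdot(\mathrm{Id}+G/z)x^{(1)}<0$. Let $dest(2)$ be a leaf of the broom, and give commodity 2 a direct link to it from every other node. No link of commodity 1 enters a leaf, so this is a tree network. Choose a small $x^{(2)}$ with entries of both signs. Then $x=(x^{(1)},x^{(2)})$ satisfies the hypotheses of Lemma~\ref{Lem:unstable}, which completes the proof.

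\begin{thebibliography}{99}

\bibitem{TE} L. Tassiulas and A. Ephremides, ``Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks,'' {\em IEEE Trans. Autom. Control}, vol. 37, 1992.

\bibitem{GNT} L. Georgiadis, M. J. Neely, and L. Tassiulas, ``Resource allocation and cross-layer control in wireless networks,'' {\em Found. Trends Netw.}, vol. 1, 2006.

\bibitem{CYL} Y. Cui, E. M. Yeh, and R. Liu, ``Enhancing the delay performance of dynamic backpressure algorithms,'' {\em IEEE/ACM Trans. Netw.}, vol. 24, 2016. arXiv:1502.03276.

\bibitem{NMR} M. J. Neely, E. Modiano, and C. E. Rohrs, ``Dynamic power allocation and routing for time-varying wireless networks,'' {\em IEEE J. Sel. Areas Commun.}, vol. 23, 2005.

\bibitem{RB} K. Ross and N. Bambos, ``Projective cone scheduling (PCS) algorithms for packet switches of maximal throughput,'' {\em IEEE/ACM Trans. Netw.}, vol. 17, 2009.

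\bibitem{Meyn} S. Meyn, ``Stability and asymptotic optimality of generalized MaxWeight policies,'' {\em SIAM J. Control Optim.}, vol. 47, 2009.

\bibitem{Leo} E. Leonardi, ``Throughput optimal scheduling policies in networks of constrained queues,'' {\em Queueing Syst.}, vol. 78, 2014.

\bibitem{WZK} G. Wunder, C. Zhou, and M. Kasparick, ``Stability and cost optimization in controlled random walks using scheduling fields,'' arXiv:1301.1917, 2013.

\bibitem{NZJ} M. Naghshvar, H. Zhuang, and T. Javidi, ``A general class of throughput optimal routing policies in multi-hop wireless networks,'' {\em IEEE Trans. Inf. Theory}, vol. 58, 2012.

\bibitem{DI} P. Dupuis and H. Ishii, ``On Lipschitz continuity of the solution mapping to the Skorokhod problem, with applications,'' {\em Stochastics Stochastics Rep.}, vol. 35, 1991.

\bibitem{STG} A. Sharifnassab, J. N. Tsitsiklis, and S. J. Golestani, ``Fluctuation bounds for the Max-Weight policy, with applications to state space collapse,'' arXiv:1810.09180, 2018.

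\bibitem{HS} J. Hofbauer and W. H. Sandholm, ``Stable games and their dynamics,'' {\em J. Econ. Theory}, vol. 144, 2009.

\bibitem{Hough} M. Hough, ``Convergence of the Frank-Wolfe algorithm for monotone variational inequalities,'' arXiv:2603.12104, 2026.

\bibitem{Harks1} T. Harks, ``A robust perceptron cycling theorem and applications,'' arXiv:2609.18342, 2026.

\bibitem{Harks2} T. Harks, ``Last-iterate convergence of Frank--Wolfe for nonlinear variational inequalities on polytopes,'' arXiv:2610.17127, 2026.

\bibitem{BL} H. D. Block and S. A. Levin, ``On the boundedness of an iterative procedure for solving a system of linear inequalities,'' {\em Proc. Amer. Math. Soc.}, vol. 26, 1970.

\bibitem{AZ} M. Andrews and L. Zhang, ``Achieving stability in networks of input-queued switches,'' {\em IEEE/ACM Trans. Netw.}, vol. 11, 2003.

\bibitem{BDW} M. Bramson, B. D'Auria, and N. Walton, ``Stability and instability of the MaxWeight policy,'' arXiv:1909.10825, 2019.

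\bibitem{Hoffman} A. J. Hoffman, ``On approximate solutions of systems of linear inequalities,'' {\em J. Res. Nat. Bur. Standards}, vol. 49, 1952.

\bibitem{JTT} D. P. Jacobs, V. Trevisan, and F. Tura, ``Eigenvalue location in threshold graphs,'' {\em Linear Algebra Appl.}, vol. 439, 2013.

\end{thebibliography}

\end{document}
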